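\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title[Local dimensions of convolution powers]{Local dimensions of convolution powers on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
High convolution powers of Cantor measures have an isolated local dimension on $\R$. When the contraction factor is the inverse of an integer, it is known that this isolated point disappears on the torus.

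We show that the set of local dimensions of every sufficiently high convolution power on the torus is an interval, for every equicontractive self-similar measure whose contraction factor is not the inverse of a Salem number. No separation or finite type condition is assumed. Unless the factor is the inverse of a Pisot or Salem number and the translations are commensurable over the field it generates, the local dimension exists and equals one at every point. We also prove that the $n$-fold convolution of arbitrary uniformly perfect measures agrees with a multiple of Lebesgue measure, at every location and scale of the torus, up to a relative error that is exponentially small in $n$.
\end{abstract}

\maketitle

\section{Introduction}

For a probability measure $\mu$ and a point $x$ of its support, the decay of the mass of small balls about $x$ is measured by the local dimension
\[
\dim_{loc}\mu(x)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r},
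\]
provided the limit exists. Under the open set condition the local dimensions of a self-similar measure fill an interval. Convolution creates overlaps, and Hu and Lau \cite{HL} found that the third convolution power of the Cantor measure has an isolated local dimension. Bruggeman and Hare \cite{BH} showed that this is the usual behaviour of high convolution powers on $\R$.

On the torus $\T=\R/\Z$ the picture is different. For Cantor measures whose contraction factor is the inverse of an integer, the local dimensions of high convolution powers on $\T$ form an interval \cite{BHM}. Hare, Hare and Matthews \cite{HHM} developed a theory of measures of finite type on $\T$ and extended this result to a class of Cantor-like measures with the same contraction factors. Their method uses finitely many transition matrices, which most self-similar measures do not have.

Beyond finite type, the known general results bound the mass of balls from above or concern typical points. Rossi and Shmerkin \cite{RS}, and Khalil \cite{Kh} in higher dimensions, proved that the $L^q$ dimensions, $q>1$, of convolution powers of a non-concentrated measure tend to the dimension of the space. Shmerkin \cite{Sh} computed the $L^q$ dimensions of self-similar measures under exponential separation. With no separation assumption, the local dimension at almost every point is given by the recent solution of the exact overlaps conjecture \cite{OAI,KK1}. For many algebraic Bernoulli convolutions there are now $L^q$ or continuous densities \cite{CFMZ,KK2}. To find the set of all local dimensions one needs estimates from both sides at every point.

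In this paper we obtain such estimates for convolution powers. We begin in Section 2 with measures that need not be self-similar. If $\nu$ is the convolution on $\T^D$ of $n$ measures that are spread out at every scale, then $\nu(B)/|B|$ changes by a factor of at most $1+e^{-cn}$ between neighbouring balls of comparable size (Theorem \ref{flat}). In particular, all local dimensions lie within $e^{-cn}$ of $D$.

Our main result concerns an arbitrary non-atomic equicontractive self-similar measure $\mu$ on $\R$, with contraction factor $\varrho$. Unless $1/\varrho$ is a Pisot or Salem number and the differences of the translations are commensurable over $\Q(\varrho)$, we prove that for all large $n$ the quotient measure $\mu_\pi$ satisfies
\[
\dim_{loc}\mu_\pi^{*n}(x)=1\quad\text{for every }x\in\T
\]
(Theorem \ref{main}). This covers every transcendental $\varrho$, however well it is approximated by algebraic numbers, and it covers measures all of whose powers are singular. In the remaining Pisot case we show that the local dimensions form an interval (Theorem \ref{pisot}), whether or not the quotient is of finite type. Thus the conclusion of \cite{BHM,HHM}, that the local dimensions of high powers form an interval, holds for all equicontractive self-similar measures, with the possible exception of Salem ratios. We do not settle that case.

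The proofs are self-contained and use no inverse theorem. We compare $\mu^{*n}$ with a random series having discrete Gaussian digits, and apply a correlation inequality of Fr\"ohlich and Park \cite{FP} (see also \cite{RSD}). The idea of collecting variance at one scale from many disjoint blocks of digits comes from \cite{Va,OAI,KK1,KK2}. Gaussian digits were related to the Mahler measure by Breuillard and Varj\'u \cite{BV}.

\section{Convolutions of diffuse measures on the torus}

\subsection{Basic definitions and notation}

Let $\pi:\R^D\to\T^D=\R^D/\Z^D$ be the quotient map and let $\mu_\pi$ be the image of a measure $\mu$. Taking quotients commutes with convolution. Balls are closed and $|B|$ denotes Lebesgue measure. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. With $\|t\|$ the distance from $t$ to $\Z$, we will often use the inequality
\begin{equation}\label{cos}
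1-\cos2\pi t\ge8\|t\|^2 .
\end{equation}

\begin{definition}
A compactly supported probability measure on $\R^D$ is \textbf{$\delta$-diffuse} if, for each $r\in(0,1]$, it is a finite convex combination of probability measures that have support of diameter at most $r$ and variance at least $\delta r^2$ in every direction. It is \textbf{diffuse} if this holds for some $\delta>0$.
\end{definition}

Given $0<\varrho<1$, real numbers $d_0<\dots<d_k$ with $k\ge1$, and probabilities $p_j>0$, the equicontractive self-similar measure associated with the maps $S_j(x)=\varrho x+d_j$ is the law $\mu$ of $\sum_{s\ge0}\varrho^sd_{\omega_s}$. Here the $\omega_s$ are independent and $\P(\omega_s=j)=p_j$. We put $\beta=1/\varrho$.

A real algebraic integer greater than one is a Pisot number if its other conjugates lie in the open unit disc, so the integers $2,3,\dots$ are included. It is a Salem number if they lie in the closed unit disc and at least one has modulus one.

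\begin{definition}
We say that $\mu$ is of \textbf{Pisot type} (or \textbf{Salem type}) if $\beta$ is a Pisot (or Salem) number and $(d_j-d_0)/(d_k-d_0)\in\Q(\beta)$ for all $j$.
\end{definition}

\subsection{Examples}

\begin{example}
Any self-similar measure on $\R^D$ that is not carried by a hyperplane is diffuse, whatever its contraction factors and overlaps. Indeed, it is a convex combination of similar copies of itself whose diameters are at most $r$ and comparable to $r$.
\end{example}

\begin{example}
Let $\mu$ be a compactly supported measure on $\R$ that is uniformly perfect, as in \cite{RS}. Thus there are $N>1$ and $\gamma>0$ with $\mu(B(x,r))\le(1-\gamma)\mu(B(x,Nr))$ for all $x$ in the support and all small $r$. Then $\mu$ is diffuse.

To see this, take a grid of small intervals $I$ of length $s$. For each $I$ of positive mass choose $x_I\in I$ in the support. The set $A_I=B(x_I,2Ns)\setminus B(x_I,2s)$ has mass at least $\gamma\mu(I)$. Put $b_I=\varepsilon\mu(I)\mu|_{A_I}/\mu(A_I)$. The sets $A_I$ have bounded overlap, so $\sum b_I\le\mu/2$ for a suitable $\varepsilon=\varepsilon(N,\gamma)$. The measures $b_I+(\mu-\sum_Jb_J)|_I$ sum to $\mu$. After normalization, each has diameter at most $4Ns$ and variance $\gtrsim s^2$.
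\end{example}

\subsection{Comparison with Lebesgue measure}

\begin{theorem}\label{flat}
Given $D$ and $\delta>0$, there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $\mu_1,\dots,\mu_n$ be $\delta$-diffuse measures on $\R^D$, and put $\nu=(\mu_1*\cdots*\mu_n)_\pi$. If $B,B'\subseteq\T^D$ are intersecting balls whose radii are less than $1/2$ and differ by a factor of at most two, then
\[
\left|\frac{\nu(B)/|B|}{\nu(B')/|B'|}-1\right|\le e^{-cn}.
\]
Moreover, $r^{D+e^{-cn}}\lesssim\nu(B(x,r))\lesssim r^{D-e^{-cn}}$ for all $x\in\T^D$ and $r<1/2$.
\end{theorem}

Regard $\nu$ as a periodic measure on $\R^D$. For a function $h$ write $h_j(x)=2^{jD}h(2^jx)$, and put $w(x)=(1+|x|)^{-D-2}$.

\begin{lemma}\label{band}
There is $c_1=c_1(\delta)>0$ such that if $h$ is a Schwartz function with $\widehat h$ supported in $1/2\le|\xi|\le3/2$, then
\[
|\nu*h_j|\le C_h\,e^{-c_1n}\,\nu*w_j\quad\text{for all }j\ge0.
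\]
\end{lemma}

\begin{proof}
Decompose each $\mu_i$ with $r=2^{-j}/3$. If $\kappa_i$ is one of the pieces and $\xi$ is in the support of $\widehat{h_j}$, then $|\xi\cdot(y-y')|\le1/2$ for $y,y'$ in the support of $\kappa_i$. By \eqref{cos},
\[
|\widehat{\kappa_i}(\xi)|^2=\iint\cos2\pi\xi\cdot(y-y')\,d\kappa_i\,d\kappa_i\le1-16\delta r^2|\xi|^2\le1-4\delta/9 .
\]
Now $\nu$ is a positive combination of translates of measures $\kappa=\kappa_1*\cdots*\kappa_n$, so it suffices to prove the inequality for $\kappa$. We may assume that $\kappa$ is supported in $B(0,n2^{-j})$. Put $R=2^j|x|$. Fourier inversion and the decay of $h$ give, respectively,
\[
|\kappa*h_j(x)|\lesssim2^{jD}e^{-2\delta n/9},\qquad
|\kappa*h_j(x)|\lesssim2^{jD}(1+(R-n)_+)^{-2D-4}.
\]
Take the geometric mean and compare it with $\kappa*w_j(x)\ge2^{jD}(1+R+n)^{-D-2}$. The ratio is $\lesssim(1+2n)^{D+2}e^{-\delta n/9}$.
\end{proof}

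\begin{proof}[Proof of Theorem \ref{flat}]
Fix a real, even Schwartz function $\phi$ with $\widehat\phi=1$ on $|\xi|\le1/2$ and $\widehat\phi=0$ on $|\xi|\ge3/4$. Put $f^{(j)}=\nu*\phi_j$ and $\psi=\phi_1-\phi$. Then $f^{(0)}\equiv1$ and $f^{(j+1)}-f^{(j)}=\nu*\psi_j$. Let $\varepsilon=e^{-c_1n/2}$. We claim that, if $n$ is large, then for all $j\ge0$
\begin{gather}
f^{(j)}>0,\qquad|\nabla f^{(j)}|\le\varepsilon2^jf^{(j)},\label{ia}\\
\nu*w_j\lesssim f^{(j)},\qquad|f^{(j+1)}-f^{(j)}|\le\varepsilon f^{(j)}.\label{ib}
\end{gather}
Assume \eqref{ia} up to level $j$ and \eqref{ib} below level $j$. Given $x,y$, let $i\le j$ be maximal with $2^i|x-y|\le1$, or let $i=0$ if there is no such index. Then $f^{(i)}(y)\le e^\varepsilon f^{(i)}(x)$, and so
\[
\frac{f^{(j)}(y)}{f^{(j)}(x)}\le e^{\varepsilon}\Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^{j-i}\le e\,2^{j-i}\lesssim1+2^j|x-y| .
\]
Hence $f^{(j)}*w_j\lesssim f^{(j)}$. Let $W$ be the convolution of $w$ with a non-zero, non-negative Schwartz function whose transform is supported in $|\xi|\le1/2$. Then $W\asymp w$ and $W*\phi=W$, so
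\[
\nu*w_j\lesssim\nu*W_j=f^{(j)}*W_j\lesssim f^{(j)} .
\]
The constant here is independent of $j$ and $n$. Lemma \ref{band}, applied to $\psi$ and its derivatives, now gives for large $n$
\[
|f^{(j+1)}-f^{(j)}|+2^{-j}|\nabla(f^{(j+1)}-f^{(j)})|\le\tfrac{\varepsilon}{4}f^{(j)}.
\]
This yields \eqref{ib} at level $j$ and \eqref{ia} at level $j+1$, proving the claim.

By \eqref{ib}, $\nu(B(y,2^{-i}))\lesssim2^{-iD}(1+\varepsilon)^i$. Thus spheres are $\nu$-null and $\nu(B)=\lim_i\int_Bf^{(i)}$ for every ball $B$. Write $\psi=\operatorname{div}\Psi$, where $\Psi$ is a Schwartz vector field with the same Fourier support. Let $B=B(x,r)$ with $2^{-j-1}<r\le2^{-j}$. For $i\ge j$, the divergence theorem and Lemma \ref{band} give
\[
\Big|\int_B(f^{(i+1)}-f^{(i)})\Big|\lesssim2^{-i}r^{D-1}\sup_B|\nu*\Psi_i|\lesssim\varepsilon\Big(\frac{1+\varepsilon}{2}\Big)^{i-j}|B|f^{(j)}(x).
\]
Summing over $i$, we obtain $\nu(B)=|B|f^{(j)}(x)(1+O(\varepsilon))$. Both assertions follow from this, \eqref{ia} and \eqref{ib}, with any $c<c_1/2$.
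\end{proof}

\begin{remark}\label{cantor}
Let $\mu$ be the middle-third Cantor measure and $\nu=\mu_\pi^{*n}$. Then $|\widehat\nu(3^j)|=|\widehat\mu(1)|^n>0$. If adjacent intervals of equal length always have masses in ratio at most $1+\varepsilon$, then all non-trivial Fourier coefficients are $O(\varepsilon)$. So the first estimate of the theorem is sharp, apart from the value of $c$. Also, $\nu$ is ergodic for $x\mapsto3x$ and is not Lebesgue measure, so its typical local dimension is less than one for every $n$.
\end{remark}

\section{Computing local dimensions outside the Pisot and Salem cases}

For the rest of the paper $\mu$ is an equicontractive self-similar measure on $\R$.

\begin{theorem}\label{main}
Suppose $\mu$ is neither of Pisot type nor of Salem type. There is an $n_0$ such that for every $n\ge n_0$ and $\varepsilon>0$ there is a constant $C$ with
\begin{enumerate}
\item[(i)] $\int_{-R}^R|\widehat\mu(\xi)|^n\,d\xi\le CR^\varepsilon$ for all $R\ge1$;
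\item[(ii)] $C^{-1}r^{1+\varepsilon}\le\mu_\pi^{*n}(B(x,r))\le Cr^{1-\varepsilon}$ for all $x\in\T$ and $r<1/2$.
\end{enumerate}
In particular, $\dim_{loc}\mu_\pi^{*n}(x)=1$ for every $x\in\T$.
\end{theorem}

The point is that $n_0$ does not depend on $\varepsilon$. If it is allowed to, then (ii) follows from Theorem \ref{flat}, and (i) is known \cite{Ts,MS}.

\subsection{Series with Gaussian digits}

If $\beta$ is neither Pisot nor Salem, let $\mathcal A=\{d_k-d_0\}$. Otherwise let $\mathcal A$ consist of two differences $d_j-d_0$ whose ratio is not in $\Q(\beta)$.

For $\sigma>0$ put $\theta(\sigma)=\sum_{j\in\Z}e^{-\pi j^2/\sigma^2}$. Let $Z_{s,a}$, for $s\ge0$ and $a\in\mathcal A$, be independent integer variables with $\P(Z_{s,a}=j)=e^{-\pi j^2/\sigma^2}/\theta(\sigma)$. By Poisson summation, $\theta(\sigma)>\sigma$, $\theta(\sigma)/\sigma\to1$ as $\sigma\to\infty$, and the characteristic function of $Z_{s,a}$ satisfies
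\begin{equation}\label{char}
\chi(t)=e^{-\pi\sigma^2t^2}\,\frac{\sum_je^{-\pi\sigma^2j^2}\cosh(2\pi\sigma^2jt)}{\sum_je^{-\pi\sigma^2j^2}}\ge e^{-\pi\sigma^2\|t\|^2}.
\end{equation}
For a finite set $S$ of non-negative integers define
\[
Y_S=\sum_{s\in S}\sum_{a\in\mathcal A}a\beta^sZ_{s,a},\qquad W_S(\xi)=\prod_{s\in S}\prod_{a\in\mathcal A}\chi(a\beta^s\xi),
\]
\[
\Phi_S(r)=\E e^{-\pi Y_S^2/r^2}=r\int W_S(\xi)e^{-\pi r^2\xi^2}d\xi,\qquad R_S(r)=\frac{\Phi_S(r)}{\Phi_S(\beta r)} .
\]
The function $\Phi_S(r)$ is increasing. Since $W_S\ge0$, the function $\Phi_S(r)/r$ is decreasing, so $1/\beta\le R_S(r)\le1$. Our aim is to find $S$ and $r$ for which $R_S(r)$ is close to $1/\beta$.

The next lemma is the correlation inequality of \cite{FP,RSD}. We include its short proof.

\begin{lemma}\label{corr}
The ratio $R_S(r)$ does not decrease if the law of the variables $Z_{s,a}$, $s\in S$, is reweighted by $e^{-q}$, where $q$ is a positive semidefinite quadratic form. In particular, $R_{S'}(r)\le R_S(r)$ whenever $S\subseteq S'$.
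\end{lemma}

\begin{proof}
Let $Q$ be a positive definite form on $\Z^N$ and $\Theta(Q)=\sum_xe^{-Q(x)}$. For linear forms $l_1,l_2$, the substitution $u=x+y$, $v=x-y$ gives
\begin{multline*}
\sum_{x,y}\big(l_1(x)^2-l_1(y)^2\big)\big(l_2(x)^2-l_2(y)^2\big)e^{-Q(x)-Q(y)}\\
=\sum_{c\in\Z^N/2\Z^N}\Big(\sum_{u\in c}l_1(u)l_2(u)e^{-Q(u)/2}\Big)^2\ge0 .
\end{multline*}
Therefore any two positive semidefinite forms $q',q$ have non-negative covariance under the law $e^{-Q}/\Theta(Q)$. This means that $\partial_s\partial_t\log\Theta(Q+sq'+tq)\ge0$, and integrating gives
\[
\frac{\Theta(Q+q')}{\Theta(Q)}\le\frac{\Theta(Q+q'+q)}{\Theta(Q+q)} .
\]
Apply this with $Q=\pi\sigma^{-2}\sum Z_{s,a}^2+\pi Y_S^2/(\beta r)^2$ and $q'=\pi Y_S^2(r^{-2}-(\beta r)^{-2})$. For the last assertion, apply the first to $S'$ with $q=t\sum_{s\in S'\setminus S}\sum_aZ_{s,a}^2$, and let $t\to\infty$.
\end{proof}

The arithmetic hypothesis is used only in the following lemma.

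\begin{lemma}\label{atom}
There are $\sigma,\eta>0$ such that $\P(Y_{[0,m)}=0)\le\beta^{-(1+\eta)m}$ for all large $m$.
\end{lemma}

\begin{proof}
If $\beta$ is transcendental the probability is $\theta(\sigma)^{-m}$, and we can take $\sigma=\beta$.

Otherwise let $P\in\Z[x]$ be the primitive minimal polynomial of $\beta$, of degree $g$ and Mahler measure $M$. Then $M\ge\beta$, with equality only if $\beta$ is Pisot or Salem. Hence $M^{\#\mathcal A}>\beta$ in all cases. By the choice of $\mathcal A$, we have $Y_{[0,m)}=0$ exactly when each polynomial $\sum_{s<m}Z_{s,a}x^s$ belongs to the lattice with basis $P,xP,\dots,x^{m-g-1}P$.

The Gram--Schmidt vectors of this basis have the form $PU$ with $U$ real and monic. Their $\ell^2$ norms are at least $M$, since the $\ell^2$ norm of a polynomial dominates its Mahler measure. Now sum over the lattice coordinates one at a time, using $\sum_je^{-\pi(j+t)^2/s^2}\le\theta(s)$. This gives
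\[
\P(Y_{[0,m)}=0)\le\big(\theta(\sigma/M)/\theta(\sigma)\big)^{m\#\mathcal A}\qquad(m\ge g).
\]
As $\theta(\sigma/M)/\theta(\sigma)\to1/M$, any sufficiently large $\sigma$ will do.
\end{proof}

Fix this $\sigma$. For a finite set $B$, let $X_B$ be a symmetric random variable whose law is that of $Y_B$ reweighted by $e^{-\pi Y_B^2/\beta^2}$.

\begin{lemma}\label{blocks}
There are a constant $A$ and disjoint finite sets $B_1,B_2,\dots$ such that the numbers $u_j=\E[X_{B_j}^2;\,|X_{B_j}|\le A]$ satisfy
\[
\E X_{B_j}^2\le2u_j\quad\text{and}\quad\sum_ju_j=\infty .
\]
\end{lemma}

\begin{proof}
Fix $K\ge1$ and let $m$ be large. Write $\Phi=\Phi_{[0,m)}$, $X_s=X_{[s,s+m)}$ and
\[
v_s=\log\Phi(\beta^{1-s})-\log\Phi(\beta^{-s})\in[0,\log\beta].
\]
As $\E Y_{[0,m)}^2\lesssim\beta^{2m}$, we have $\Phi(\beta^m)\gtrsim1$, and hence $\Phi(\beta^{1-K})\gtrsim\beta^{-K-m}$. The sum of the $v_s$ telescopes, so Lemma \ref{atom} gives
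\begin{equation}\label{tele}
\sum_{s\ge K}v_s=\log\frac{\Phi(\beta^{1-K})}{\P(Y_{[0,m)}=0)}\ge(\eta m-K)\log\beta-O(1).
\end{equation}

Since $\Phi_{[s,s+m)}(r)=\Phi(\beta^{-s}r)$, we have
\[
\E e^{-\pi(1-\beta^{-2})X_s^2}=e^{-v_s},\qquad\E e^{\pi(\beta^{-2}-\beta^{-4})X_s^2}-1=e^{v_{s-1}}-1\le\beta v_{s-1}.
\]
The first identity and Jensen's inequality give $\E X_s^2\ge v_s/\pi$. The second gives a constant $A=A(\beta)$ with $\E[X_s^2;\,|X_s|>A]\le v_{s-1}/(4\pi)$. Therefore
\[
t_s:=\E[X_s^2;\,|X_s|\le A]-\E[X_s^2;\,|X_s|>A]\ge\frac{v_s}{\pi}-\frac{v_{s-1}}{2\pi}.
\]
By \eqref{tele}, $\sum_{s\ge K}t_s\ge2cm$ once $m$ is large, where $c>0$ does not depend on $K$.

So we can find finitely many $s\ge K$, all in one residue class modulo $m$, with $t_s>0$ and $\sum t_s\ge c$. The corresponding intervals $[s,s+m)$ are disjoint and have the first required property. They contribute at least $c$ to $\sum u_j$. Now repeat the construction with $K$ beyond all the intervals chosen so far.
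\end{proof}

\begin{proposition}\label{gauss}
For every $\varepsilon>0$ we have $\Phi_{[0,N]}(1)\le C_\varepsilon\beta^{-(1-\varepsilon)N}$ for all $N$.
\end{proposition}

\begin{proof}
Let $S=B_1\cup\dots\cup B_J$, where $J$ is so large that $U=u_1+\dots+u_J$ is large. Reweight by $\exp(-\pi\sum_{j\le J}Y_{B_j}^2/\beta^2)$. Then $Y_S$ becomes the sum $T$ of independent copies of $X_{B_1},\dots,X_{B_J}$, and $\E T^2\le2U$.

The characteristic function of $X_{B_j}$ is non-negative, since it is the convolution of $W_{B_j}$ with a Gaussian. By \eqref{cos} it is at most $1-8u_j\xi^2$ when $|\xi|\le1/(2A)$. So the characteristic function $G$ of $T$ satisfies $0\le G\le1$, and $G(\xi)\le e^{-8U\xi^2}$ for $|\xi|\le1/(2A)$. Put
\[
I(r)=\int G(\xi)e^{-\pi r^2\xi^2}d\xi=r^{-1}\E e^{-\pi T^2/r^2},
\]
and take $r=U^{1/4}$. By Jensen's inequality, $I(\beta r)\ge I(\sqrt U)\ge e^{-2\pi}U^{-1/2}$. On the other hand,
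\[
I(r)-I(\beta r)\le\int\pi\beta^2r^2\xi^2e^{-8U\xi^2}d\xi+\int_{|\xi|>1/(2A)}e^{-\pi r^2\xi^2}d\xi=O(1/U).
\]
By Lemma \ref{corr},
\[
R_S(r)\le\frac{I(r)}{\beta I(\beta r)}\le\frac{1+O(U^{-1/2})}{\beta}\le\beta^{-1+\varepsilon}
\]
if $U$ is large enough.

Let $K=\max S$. For $0\le j\le N-K$, Lemma \ref{corr} also gives
\[
R_{[0,N]}(\beta^jr)\le R_{S+j}(\beta^jr)=R_S(r).
\]
Multiplying these inequalities, we obtain $\Phi_{[0,N]}(1)\le\Phi_{[0,N]}(r)\le\beta^{-(1-\varepsilon)(N-K)}$.
\end{proof}

\subsection{Lower bounds on the mass of balls}

For an integer $b\ge2$, let $H_J(\kappa)$ be the Shannon entropy of a probability measure $\kappa$ on $\T$ with respect to the partition into $b$-adic intervals of length $b^{-J}$. We say that $\kappa$ has full entropy if $H_J(\kappa)=J\log b-o(J)$ for each $b$. The next result does not involve self-similarity.

\begin{proposition}\label{lower}
Let $\kappa,\omega$ be probability measures on $\T$. Suppose $\kappa$ has full entropy and $\omega(B(x,2r))\lesssim\omega(B(x,r))$ for all $x$ and $r$. Then for every $\varepsilon>0$,
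\[
\kappa*\kappa*\omega(B(x,r))\ge c_\varepsilon r^{1+\varepsilon}\quad\text{for all }x\in\T,\ r<1/2 .
\]
\end{proposition}

\begin{proof}
Fix $x$, a small $\eta>0$ and a large $b$. Constants $C$ depend only on $\omega$. For $b$-adic intervals $I,I'$ of level $j$, with centres $c(I),c(I')$, put
\[
G_j(I,I')=\omega\big(B(x-c(I)-c(I'),b^{-j})\big).
\]
Then $\kappa*\kappa*\omega(B(x,2b^{-J}))\ge\sum\kappa(I)\kappa(I')G_J(I,I')$. Let $Q$ be any law on pairs of level $J$ intervals both of whose marginals are given by $\kappa$. By Jensen's inequality,
\begin{equation}\label{jensen}
\log\kappa*\kappa*\omega(B(x,2b^{-J}))\ge H(Q)+\E_Q\log G_J-2J\log b .
\end{equation}
We construct $Q$ one level at a time.

Suppose $(I,I')$ has been chosen at level $j$, and put $z=x-c(I)-c(I')$. Label the children of $I$ and $I'$ by $i,i'\in\{0,\dots,b-1\}$, and let $p,p'$ be their conditional laws under $\kappa$. Choosing $(i,i')$ multiplies $G_j$ by $g(i+i'-b+1)$, where
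\[
g(h)=\frac{\omega(B(z-hb^{-j-1},b^{-j-1}))}{\omega(B(z,b^{-j}))},\qquad|h|<b .
\]
By doubling, $b^{-C}\le g(h)\le1$. Also $\Sigma:=\sum_{|h|\le\eta b}g(h)\ge\eta^C$, since these balls cover $B(z,\eta b^{-j})$.

First consider the following choice. Pick $h$ with $|h|\le\eta b$ with probability $g(h)/\Sigma$. Independently pick $i$ uniformly, and put $i'\equiv b-1+h-i\pmod b$. Both $i$ and $i'$ are uniform, and $i+i'-b+1=h$ with probability at least $1-\eta$. Hence
\[
H(i,i')+\E\log g(i+i'-b+1)\ge\log b+\log\Sigma-C\eta\log b .
\]
Next let $\tau$ be the sum of the total variation distances from $p$ and $p'$ to the uniform law. By changing $(i,i')$ with probability at most $\tau$, we can make its marginals $p$ and $p'$. By Fano's inequality and the bounds on $g$, this decreases the left side above by at most $C\tau\log b+\log2$. We use this modified law to choose the children.

Both marginals of the resulting $Q$ are given by $\kappa$. By Pinsker's inequality and full entropy, the sum of $\E\tau$ over the first $J$ levels is $o(J)$, uniformly in $x$. By the chain rule, the right side of \eqref{jensen} is at least
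\[
-J\big((1+C\eta)\log b+C\log(1/\eta)+\log2\big)-o(J).
\]
Choose $\eta$ small and then $b$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p=\min p_j$. By \eqref{cos},
\[
\Big|\sum_jp_je^{2\pi id_jt}\Big|^2\le1-16p^2\sum_{a\in\mathcal A}\|at\|^2 .
\]
If $n\ge\pi\sigma^2/(8p^2)$, it follows from \eqref{char} that $|\widehat\mu(\xi)|^n\le W_{[0,N]}(\varrho^N\xi)$ for every $N$. By Proposition \ref{gauss},
\[
\int|\widehat\mu(\xi)|^ne^{-\pi(\varrho^N\xi)^2}d\xi\le\beta^N\Phi_{[0,N]}(1)\le C_\varepsilon\beta^{\varepsilon N}.
\]
This proves (i). It also gives the upper bound in (ii), because
\[
\mu^{*n}(B(x,\varrho^N))\le e^\pi\int e^{-\pi\beta^{2N}(y-x)^2}d\mu^{*n}(y)\le e^\pi\varrho^N\int|\widehat\mu(\xi)|^ne^{-\pi(\varrho^N\xi)^2}d\xi .
\]

Choose $n_1$ so large that both this bound and Theorem \ref{flat} apply to $\mu_\pi^{*n_1}$. That measure then has full entropy and is doubling, so Proposition \ref{lower} gives the lower bound in (ii) for $n=3n_1$. A lower bound that is uniform in $x$ is preserved by further convolution.
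\end{proof}

\begin{example}
The conclusion cannot be strengthened to absolute continuity. Let $\mu_t$ have $\varrho=1/3$, translations $0,1,t$ with $t>1$, and probabilities $3/5,1/5,1/5$. If $t=a/b$ is rational, then $\widehat{\mu_t}(3^jb)=\widehat{\mu_t}(b)\ne0$ for all $j$. By the law of pure types, every $\mu_t^{*n}$ is singular. As in \cite{SV}, the set of $t$ for which $\mu_t^{*n}$ is singular is a $G_\delta$, since $\mu_t$ depends continuously on $t$. Thus there are irrational $t$ for which all convolution powers are singular. Theorem \ref{main} applies to these measures.
\end{example}

\section{Convolution powers of measures of Pisot type}

\subsection{The structure of high powers}

Suppose $\mu$ is of Pisot type. After an affine change of variable we may assume that $d_0=0$, $d_k=1$ and $d_i\in\Q(\beta)$. The torus then becomes $\R/\tau\Z$, where $\tau>0$ is arbitrary. The measure $\nu=\mu^{*n}$ on $\R$ is the law of
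\[
X=\sum_{s\ge0}\varrho^sA_s,\qquad A_s=\sum_{i=1}^kd_iN_{s,i},
\]
where the vectors $N_s=(N_{s,0},\dots,N_{s,k})$ are independent and multinomial with parameters $n$ and $(p_i)$. Put $L=n/(1-\varrho)$. If $n\ge\beta$, the sums $\sum_{s<u}c_s\varrho^s$ with $c_s\in\{0,\dots,n\}$ are $\varrho^{u-1}$-dense in $[0,L(1-\varrho^u)]$. In particular, $\nu$ has support $[0,L]$.

Let $g$ be the degree of $\beta$, and let $P\in\Z[x]$ be the minimal polynomial of $\varrho$. As $\beta$ is an algebraic integer, we can take $P(0)=1$. Hence the group $\Lambda=\sum_id_i\Z[\varrho]$ satisfies $\varrho\Lambda=\Lambda$. Below, $\varsigma$ ranges over the embeddings of $\Q(\beta)$ other than the identity, so that $|\varsigma\varrho|>1$.

\begin{lemma}\label{recode}
There is a constant $C_0\ge2g$ with the following property. Let $u\ge0$, $v\ge u+C_0$ and $H\ge1$. Let $\xi=\sum_{i=1}^kd_iF_i(\varrho)$, where the $F_i\in\Z[x]$ have degree at most $v-g$. Suppose that
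\[
|\xi|\le H\varrho^u\quad\text{and}\quad|\varsigma\xi|\le H|\varsigma\varrho|^v\text{ for all }\varsigma .
\]
Then $\xi=\sum_id_iF_i'(\varrho)$, where the $F_i'\in\Z[x]$ have exponents in $[u,v]$ and coefficients bounded by $C_0H$.
\end{lemma}

\begin{proof}
By subtracting multiples of $P$, we may assume that the $F_i$ have exponents in $[u,v-g]$. Choose an integer $q$ such that each $qd_i$ is an integer polynomial in $\varrho$ of degree less than $g$. For $i<k$, let $F_i'$ be obtained by reducing the coefficients of $F_i$ modulo $q$. Then $\xi=\sum_{i<k}d_iF_i'(\varrho)+F(\varrho)$, where $F\in\Z[x]$ has exponents in $[u,v]$. The number $F(\varrho)$ satisfies the same bounds as $\xi$, with $O(H)$ in place of $H$.

We seek $G=cx^u+\sum_{j=0}^{g-2}c_jx^{v-j}$ that agrees with $F$ at the roots of $P$. Divide the equation at $\varrho$ by $\varrho^u$, and the equation at $\varsigma\varrho$ by $(\varsigma\varrho)^v$. As $v-u\to\infty$, the matrix of the system tends to the direct sum of $(1)$ and an invertible Vandermonde matrix. So there is a unique solution, it is real, and its coefficients are $O(H)$.

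Now $F-G=PR$ for a real polynomial $R$ with exponents in $[u,v-g]$. Round the coefficients of $R$ to integers to obtain $R'$, and put $F_k'=F-PR'=G+P(R-R')$.
\end{proof}

We say that $N_s$ is \emph{positive} if all its $k+1$ entries are positive.

\begin{lemma}\label{positive}
If $n$ is sufficiently large, then for every compact $K\subseteq(0,L)$ there are $s_0$ and $C$ such that
\[
\P(X\in E)\le C\,\P(X\in E\text{ and }N_s\text{ is positive})
\]
for all $s\ge s_0$ and all Borel sets $E\subseteq K$.
\end{lemma}

\begin{proof}
For $1\le i\le k$ put $M_{j,i}=N_{j,i}-\lfloor np_i\rfloor$, and let $\eta=\min p_i/(4k)$. For large $n$, every integer vector $M_j$ with $|M_j|_\infty\le2\eta n$ corresponds to a positive $N_j$. A \emph{window} is a set of $\ell$ consecutive positions. It is \emph{good} if $|M_j|_\infty\le\eta n$ throughout, and bad otherwise.

We use two standard multinomial estimates, with constants $c,C_1>0$ depending only on $(p_i)$. A window is bad with probability at most $e^{-cn}$, once $n$ is large in terms of $\ell$. For $0<\varepsilon\le\eta$, each value of $M_j$ with $|M_j|_\infty\le\varepsilon n$ has probability at least $e^{-C_1\varepsilon n}$, once $n$ is large in terms of $\varepsilon$.

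Let $\vartheta<1$ be the largest of $\varrho$ and the numbers $|\varsigma\varrho|^{-1}$. We will apply Lemma \ref{recode} with $H=C_2n\vartheta^\ell$, where $C_2$ depends only on $\varrho$ and the $d_i$. Put $\varepsilon=C_0C_2\vartheta^\ell$. Choose $\ell\ge C_0$ so that $\varepsilon\le\eta$ and $C_1\varepsilon\ell\le c/2$, and then take $n$ large. None of these choices depends on $K$.

Consider a sequence $(N_j)$ with $X\in E$. Tile the positions on each side of $s$ by windows, starting next to $s$. Almost surely there is a first good window on the right. Let $v$ be its last position. We modify the sequence without changing $X$.

\emph{Case 1: one of the windows on the left is good.} Let the nearest such window begin at $u\ge0$, and put $J=[u+\ell,v-\ell]$. The number $\xi=\sum_{j\in J}\varrho^j\sum_id_iM_{j,i}$ satisfies the hypotheses of Lemma \ref{recode}. Set $M_j=0$ on $J$, and then add the coefficients of $F_i'$ to the $M_{j,i}$ on $[u,v]$.

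\emph{Case 2: all complete windows on the left are bad.} Put $J=[0,v-\ell]$, $u=s_0$ and $a=\sum_id_i\lfloor np_i\rfloor$. The number
\[
y=\sum_{j\in J}\varrho^jA_j-a\sum_{j=u}^{v-\ell}\varrho^j
\]
is within $2L\varrho^u$ of $K$. If $s_0$ is large, it therefore lies in $[0,L(1-\varrho^u)]$. Choose $c_j\in\{0,\dots,n\}$ so that $\xi=y-\sum_{j<u}c_j\varrho^j$ satisfies $|\xi|\le\varrho^{u-1}$. Again Lemma \ref{recode} applies to $\xi$. Set $N_j=(n-c_j,0,\dots,0,c_j)$ for $j<u$, set $M_j=0$ on $[u,v-\ell]$, and add the coefficients of $F_i'$ on $[u,v]$.

In both cases the new sequence has the same value of $X$, and the new $N_s$ is positive. Fix the case, the interval $J$ and the old word $\mathbf w=(N_j)_{j\in J}$. The modification depends only on these data and is injective on the sequences that share them. At most $2\ell+s_0$ of the new vectors in $[0,v]$ are altered without satisfying $|M_j|_\infty\le\varepsilon n$, and each of those has probability at least $(\min p_i)^n$. Hence the set of sequences with these data and $X\in E$ has probability at most
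\[
C(n,K)\,e^{C_1\varepsilon n|J|}\,\P(\mathbf w)\,\P(X\in E\text{ and }N_s\text{ is positive}).
\]
If $J$ contains $h$ bad windows to the left of $s$ and $h'$ to the right, then $|J|\le(h+h'+1)\ell$. The sum of $\P(\mathbf w)$ over such words is at most $e^{-cn(h+h')}$. Since $C_1\varepsilon\ell\le c/2$, the sum over $h$ and $h'$ converges.
\end{proof}

Fix $n$ as in the lemma, and write $\varphi_m(y)=\log\nu(B(y,\varrho^m))$.

\begin{proposition}\label{additive}
Let $K\subseteq(0,L)$ be a compact interval. The following hold, with constants depending on $K$.
\begin{enumerate}
\item[(i)] If $y,y'\in K$ and $|y-y'|=O(\varrho^m)$, then $\varphi_{m+1}(y')=\varphi_m(y)+O(1)$. In particular, $|\varphi_m(y)|\lesssim m+1$.
\item[(ii)] For each fixed $\gamma\in\Lambda$, we have $\varphi_m(y+\gamma)=\varphi_m(y)+O(1)$ whenever $y,y+\gamma\in K$.
\item[(iii)] Suppose $y,z\in K$ and $y=\sum_{j=0}^sc_j\varrho^j+\varrho^sz$, with integers $c_j=O(1)$ and $s$ large. Then for all $m\ge0$,
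\[
\varphi_{s+m}(y)=\varphi_s(y)+\varphi_m(z)+O(1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Enlarge $K$ slightly. If $N_s$ is positive, we can move one unit between $N_{s,0}$ and $N_{s,i}$, in either direction, while changing the probability by a bounded factor. By Lemma \ref{positive},
\begin{equation}\label{shift}
\nu(E\pm d_i\varrho^s)\gtrsim\nu(E)\qquad(E\subseteq K,\ s\ge s_0).
\end{equation}
Bounded values of $m$ cause no difficulty, as $\nu$ has support $[0,L]$. For large $m$, a bounded number of shifts by $\pm\varrho^{m+1}$ gives (i).

Since $\varrho\Lambda=\Lambda$, any $\gamma\in\Lambda$ is a finite sum of terms $\pm d_i\varrho^s$ with $s$ as large as we wish. We can order the terms so that all partial sums stay close to the segment from $0$ to $\gamma$. Then \eqref{shift} gives (ii).

For (iii), write $X=X'+\varrho^sX''$, where $X'=\sum_{j<s}\varrho^jA_j$ and $X''$ has law $\nu$. If $N_s$ is positive, then $X''\in[1,L-1]$. For an atom $a$ of $X'$ put $z_a=\beta^s(y-a)$. By Lemma \ref{positive}, for all $m$ larger than some $m_0$,
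\[
\nu(B(y,\varrho^{s+m}))\asymp\sum_{a:\ z_a\in[1/2,L-1/2]}\P(X'=a)\,\nu(B(z_a,\varrho^m)).
\]
Each difference $z_a-z$ occurring here is bounded, and is a polynomial in $\beta$ with coefficients in a fixed finite subset of $\Lambda$. As $\beta$ is Pisot, these differences have bounded conjugates and a common denominator. They therefore belong to a fixed finite subset of $\Lambda$ (compare \cite{Ga}). By (ii), $\varphi_{s+m}(y)-\varphi_m(z)$ is independent of $m>m_0$, up to $O(1)$. Taking $m=m_0+1$ and using (i) proves (iii).
\end{proof}

\subsection{Local dimensions for measures of Pisot type}

\begin{theorem}\label{pisot}
If $\mu$ is of Pisot type, then for all sufficiently large $n$ the set of local dimensions of $\mu_\pi^{*n}$ is an interval.
\end{theorem}

\begin{proof}
Every $y\in(0,L)$ can be written, for each $s$, as
\[
y=\sum_{j=0}^sc_j\varrho^j+\varrho^sz_s(y),\qquad z_s(y)\in[2,3),
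\]
with integers $c_j$ bounded independently of $s$. Put $a_m=\int_2^3\varphi_m$. By Proposition \ref{additive}(ii), the mean of $\varphi_m$ over any unit interval in $[1,4]$ is $a_m+O(1)$. By (iii), the mean of $\varphi_{s+m}-\varphi_s$ over any interval of length $\varrho^s$ in $[2,3]$ is also $a_m+O(1)$. Hence $a_{s+m}=a_s+a_m+O(1+m\varrho^s)$, and the error is $O(1)$ when $s\ge m$. It follows that $a_m/m$ converges. Call the limit $-\alpha_0\log\beta$.

Suppose the quotient measure has local dimension $\alpha$ at $x$, and let $0<t\le1$. We will find a point with local dimension $(1-t)\alpha+t\alpha_0$. This proves the theorem.

For large $n$ the endpoints satisfy $\nu(B(0,r))+\nu(B(L,r))\lesssim r^2$, since $X$ is near an endpoint only if all the early $A_s$ equal $0$ or all equal $n$. By Theorem \ref{flat}, they are negligible in the quotient. So, with $\mathcal Y=(x+\tau\Z)\cap(0,L)$,
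\begin{equation}\label{maxy}
\max_{y\in\mathcal Y}\varphi_m(y)=-\alpha m\log\beta+o(m).
\end{equation}

Put $s_j=j^2$ and $m_j=s_{j+1}-s_j$. Take independent variables $V_j$, uniform on $[0,1)$, and $\epsilon_j\in\{0,1\}$ with $\P(\epsilon_j=1)=t$. Let $V_j'$ be the greedy $\beta$-expansion of $V_j$, truncated after $m_j$ digits. Define
\[
U=\pm\sum_{j\ge j_0}\epsilon_j\varrho^{s_j}V_j',
\]
where $j_0$ is large and the sign will be chosen below. For $y\in\mathcal Y$ and $j\ge j_0$, parts (iii) and (i) of Proposition \ref{additive} give
\[
\varphi_{s_{j+1}}(y+U)-\varphi_{s_j}(y+U)=\varphi_{m_j}\big(z_{s_j}(y)\pm\epsilon_jV_j\big)+O(1).
\]
The main terms on the right are independent and of size $O(j)$. Their means are
\[
(1-t)\big(\varphi_{s_{j+1}}(y)-\varphi_{s_j}(y)\big)+ta_{m_j}+O(1).
\]
As $\sum j^2/s_j^2<\infty$, Kolmogorov's strong law shows that, almost surely,
\begin{equation}\label{mix}
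\varphi_{s_J}(y+U)=(1-t)\varphi_{s_J}(y)-t\alpha_0s_J\log\beta+o(s_J)\qquad(y\in\mathcal Y).
\end{equation}

It remains to check that only the points of $\mathcal Y+U$ matter at $x+U$. Since $U$ is small, the only other candidates come from endpoints of $[0,L]$ that lie in $x+\tau\Z$. If $\tau\notin\Q(\beta)$, there is at most one such endpoint, because $L\in\Q(\beta)$. We choose the sign of $U$ to move it out of $[0,L]$. If $\tau\in\Q(\beta)$, fix a positive integer $q$ with $q\tau\in\Lambda$, assume $n$ is so large that $q\tau<L$, and take $U>0$. A new point then arises only if $0\in x+\tau\Z$. It is the point $U$, and by Proposition \ref{additive}(ii) its balls have mass comparable to those about $q\tau+U\in\mathcal Y+U$.

Since $s_{J+1}/s_J\to1$, it follows from \eqref{maxy} and \eqref{mix} that the local dimension at $x+U$ is almost surely $(1-t)\alpha+t\alpha_0$. For $t=1$ the argument applies to any $x$, so the set of local dimensions is not empty.
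\end{proof}

Theorems \ref{flat}, \ref{main} and \ref{pisot} together give the following.

\begin{corollary}
Let $\mu$ be a non-atomic equicontractive self-similar measure on $\R$ that is not of Salem type. There is $c>0$ such that, for all sufficiently large $n$, the set of local dimensions of $\mu_\pi^{*n}$ is an interval contained in $[1-e^{-cn},1+e^{-cn}]$. This interval is $\{1\}$ unless $\mu$ is of Pisot type.\end{corollary}

\begin{remark}
By Remark \ref{cantor}, the interval need not be $\{1\}$ in the Pisot case. We have not shown that it is always closed. For measures of Salem type, and for self-similar measures with unequal contraction factors, Theorem \ref{flat} confines the local dimensions to $[1-e^{-cn},1+e^{-cn}]$. We do not know whether, in these cases, high powers can have several local dimensions one of which is isolated.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BV} E. Breuillard and P. P. Varj\'u, \emph{Entropy of Bernoulli convolutions and uniform exponential growth of linear groups}, J. Anal. Math. 140 (2020).

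\bibitem{BH} C. Bruggeman and K. E. Hare, \emph{Multi-fractal analysis of convolution powers of measures}, Real Anal. Exchange 38 (2012/13).

\bibitem{BHM} C. Bruggeman, K. E. Hare and C. Mak, \emph{Multi-fractal spectrum of self-similar measures with overlap}, Nonlinearity 27 (2014).

\bibitem{CFMZ} G. Cheng, X. Fang, X. Ma and H. Zhang, \emph{Absolute continuity and sharp integrability thresholds for algebraic Bernoulli convolutions outside the Salem case}, arXiv:2612.39357.

\bibitem{FP} J. Fr\"ohlich and Y. M. Park, \emph{Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems}, Comm. Math. Phys. 59 (1978).

\bibitem{Ga} A. M. Garsia, \emph{Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. 102 (1962).

\bibitem{HHM} K. E. Hare, K. G. Hare and K. R. Matthews, \emph{Local dimensions of measures of finite type on the torus}, arXiv:1607.03515.

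\bibitem{HL} T.-Y. Hu and K.-S. Lau, \emph{Multifractal structure of convolution of the Cantor measure}, Adv. in Appl. Math. 27 (2001).

\bibitem{Kh} O. Khalil, \emph{Exponential mixing via additive combinatorics}, arXiv:2305.00527.

\bibitem{KK1} S. Kittle and C. Kogler, \emph{The exact overlaps conjecture for self-similar measures on the real line}, arXiv:2610.10511.

\bibitem{KK2} S. Kittle and C. Kogler, \emph{On $L^p$ density of self-similar measures and Bernoulli convolutions}, arXiv:2611.17277.

\bibitem{MS} C. Mosquera and P. Shmerkin, \emph{Self-similar measures: asymptotic bounds for the dimension and Fourier decay of smooth images}, Ann. Acad. Sci. Fenn. Math. 43 (2018).

\bibitem{OAI} OpenAI, \emph{The entropy-rate dimension formula for self-similar measures on the line}, preprint, September 2026.

\bibitem{RSD} O. Regev and N. Stephens-Davidowitz, \emph{An inequality for Gaussians on lattices}, SIAM J. Discrete Math. 31 (2017).

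\bibitem{RS} E. Rossi and P. Shmerkin, \emph{On measures that improve $L^q$ dimension under convolution}, arXiv:1812.05660.

\bibitem{Sh} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. 189 (2019).

\bibitem{SV} K. Simon and L. V\'ag\'o, \emph{Singularity versus exact overlaps for self-similar measures}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem{Ts} M. Tsujii, \emph{On the Fourier transforms of self-similar measures}, Dyn. Syst. 30 (2015).

\bibitem{Va} P. P. Varj\'u, \emph{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. 32 (2019).

\end{thebibliography}
\end{document}
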